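\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\M}{\mathcal M}
\newcommand{\Lp}{\mathcal L_\psi}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Sharp upper bounds for the Milnor number without tameness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic $p>0$ the Milnor number of an isolated hypersurface
singularity $Z$ varies with the equation, and one denotes its least value by
$\mu(Z)$. Hefez, Rodrigues and Salom\~ao proved that every equation of a plane
branch with tame semigroup has Milnor number equal to the conductor. We extend
their theorem to all isolated hypersurface singularities, of any dimension and
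with no tameness assumption. If $Z$ has $b$ vanishing cycles, $w$ of which are
wildly ramified, then $b\leqslant\mu(Z)\leqslant b+w/2$ for odd $p$, and
$b\leqslant\mu(Z)\leqslant b+w$ for $p=2$. The constants are optimal for every
prime: the supremum of $\mu(Z)/b$ is $3/2$ in each odd characteristic, however
large. For plane branches of multiplicity prime to $p$ we also find the exact
maximum of the Milnor number for each semigroup.\medskip

{\small\noindent Keywords: Milnor number, positive characteristic, vanishing
cycles, semigroup of values\medskip

\noindent 2020 Mathematics Subject Classification: 14B05, 14H20, 14F20, 14G17}
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $\M$ be
the maximal ideal of $k[[X_1,\dots,X_n]]$, $n\geqslant2$. A series $f\in\M^2$
defines an algebroid hypersurface $Z$, whose \emph{equations} are the products
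of $f$ by units. We write $J(f)=\langle f_{X_1},\dots,f_{X_n}\rangle$ and
$T(f)=\langle f\rangle+J(f)$, and we always assume that the singularity is
isolated, that is, that $T(f)$ is $\M$-primary.

The Milnor number $\mu(f)$ is the codimension of $J(f)$. It depends on the
equation and may be infinite. For this reason Hefez, Rodrigues and Salom\~ao
\cite{HRS2} defined the \emph{Milnor number} $\mu(Z)$ to be the Hilbert--Samuel
multiplicity of $T(f)$. It is the least Milnor number of an equation, and $Z$ is
called \emph{$\mu$-stable} if all equations attain it.

For a complex plane branch the Milnor number is the conductor $c$ of the
semigroup of values. In characteristic $p$ it can be much larger.

\begin{example}\label{ex}
Let $C$ be defined by $f=Y^p-X^m$, with $m>1$ and $p\nmid m$. Then
$T(f)=\langle Y^p,X^{m-1}\rangle$, so $\mu(C)=p(m-1)$, whereas $c=(p-1)(m-1)$.
\end{example}

The lower bound $\mu(f)\geqslant c$ follows from Deligne's work \cite{De} (see
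\cite{MW}). The main theorem of \cite{HRS} supplies the opposite inequality, for
every equation, when the semigroup is \emph{tame}, meaning that $p$ divides none
of its minimal generators. Garc\'ia Barroso and P{\l}oski \cite{GP1,GP2}
conjectured that $\mu(f)=c$ is equivalent to tameness, and proved this under
lower bounds on $p$. Artal Bartolo and Cassou-Nogu\`es \cite{AC} extended the
conjecture to reduced curves and settled some cases. These works are devoted to
the case of equality for curves. We ask how large $\mu(Z)$ can be in general.

We attach two integers to $Z$: the dimension $b$ of its space of vanishing
cycles, and the dimension $w$ of the wild part of that space. Both can be read
off an embedded resolution when there is one. For a plane branch, $b=c$, and $w$
is an explicit function of the semigroup that vanishes in the tame case. Our
main result, Theorem \ref{main}, states that in every dimension
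\[
b\leqslant\mu(Z)\leqslant b+\frac w2\quad(p\text{ odd}),\qquad\qquad
b\leqslant\mu(Z)\leqslant b+w\quad(p=2),
\]
and that $\mu(f)=b$ for all equations exactly when $w=0$. The theorem of
\cite{HRS} is thus the case of a plane branch with $w=0$. Example \ref{ex}
suggests that the coefficient of $w$ should decrease like $1/(p-1)$. It does
not: we prove that $1/2$ is optimal for every odd $p$.

For plane branches of multiplicity prime to $p$ we go further and compute, by
elementary means, the largest Milnor number for each semigroup (Theorem
\ref{branch}).

The case $w=0$ follows quickly from Deligne's formula and known facts on tame
nearby cycles \cite{SGA,Ni}. The real work lies in the upper bound and its
optimality. The bound uses Laumon's local Fourier transform \cite{La}, in the
form given by Fu \cite{Fu}, and imitates the stationary phase method for
$p$-adic exponential sums \cite{DF}. Fourier transforms were studied on
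non-archimedean analytic spaces by Ramero \cite{Ra}. The examples showing
optimality are built from singularities of Yomdin's type \cite{Yo}.

\section{Fundamental formulas}

Call an equation $f$ \emph{minimal} if it is integral over $J(f)$. Then $J(f)$
is a reduction of $T(f)$ with $n$ generators, so $\mu(f)=\mu(Z)$. Minimal
equations exist (cf.\ \cite{HRS2}). Indeed, for any equation $f$ the graded ring
$\bigoplus T(f)^m/\M T(f)^m$ has dimension $n$ and is generated by the classes
of $f$ and of its derivatives. Hence, for general $a\in k^n$,
\begin{equation}\label{red}
\langle f_{X_1}+a_1f,\dots,f_{X_n}+a_nf\rangle\ \text{ is a reduction of }T(f).
\end{equation}
This depends only on the classes modulo $\M T(f)$, so $uf$ is minimal for every
unit $u$ with $\nabla u(0)=u(0)a$.

If $\mu(f)<\infty$, every series close enough to $f$ is obtained from it by a
change of coordinates \cite{BGM}. We may therefore take $f$ to be a polynomial,
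and by Artin approximation the choice will not matter. Fix a prime $\ell\neq p$.
The $\overline{\mathbb Q}_\ell$-vanishing cycles of $f$ at the origin lie in
degree $n-1$, where they form a representation $\Phi(f)$ of the Galois group of
$k((t))$. This also makes sense for $n=1$.

A representation $V$ of this group has $\dim V$ \emph{breaks}, counted with
multiplicity \cite[Chapter 1]{Ka}. They are nonnegative rational numbers, and
their sum is the Swan conductor $\Sw V$. The number of zero breaks is $\dim V^P$,
where $P$ is the wild inertia group. Deligne's formula \cite{De} reads
\begin{equation}\label{del}
\mu(f)=\dim\Phi(f)+\Sw\Phi(f).
\end{equation}
We put $b(f)=\dim\Phi(f)$ and let $w(f)$ be the number of positive breaks of
$\Phi(f)$. Note that $w(f)$ is not the Swan conductor, which \cite{HRS} calls
the number of wild vanishing cycles. We write $\chi$ for the $\ell$-adic Euler
characteristic.

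\begin{proposition}\label{inv}
The numbers $b(f)$ and $w(f)$ take the same values $b(Z)$ and $w(Z)$ for all
equations of $Z$ with finite Milnor number. Moreover, let $H$ be a very ample
divisor with finitely many singular points on a smooth projective $n$-fold, and
let $H'\in|H|$ be smooth. Then
\begin{equation}\label{euler}
\chi(H')-\chi(H)=(-1)^{n-1}\sum_{y\in\operatorname{Sing}H}b(H,y).
\end{equation}
\end{proposition}

\begin{proof}
Let $F$ be a section defining $H$. Let $F'$ be another section, nonzero at the
singular points, such that $F/F'$ has finite Milnor number at each of them. By
\eqref{red}, a general $F'$ will do. The family $F=tF'$ over the henselization
of the line at $t=0$ is proper. It is smooth at the smooth points of $H$, and is
given by the function $F/F'$ near the others. So its generic fibre is smooth,
and the exact sequence of vanishing cycles gives \eqref{euler}, with
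$b(F/F')$ at $y$ in place of $b(H,y)$.

Now suppose that $f$ and $uf$ have finite Milnor numbers. By Bertini's theorem
there is a polynomial $F$ of any large degree, agreeing with $f$ to high order,
that defines a hypersurface $H\subset\PP^n$ singular only at the origin. We call
$H$ a \emph{projective model} of $f$. Taking first $F'=1$, and then for $F'$ a
high truncation of $1/u$, we get $b(f)=b(uf)$.

Finally, $\Phi(f)^P$ is the $(n-1)$-th cohomology of the \emph{tame Milnor
fibre}. This is the scheme obtained from the strict localization at the origin
by inverting $f$ and adjoining its roots of all orders prime to $p$. Units have
such roots, so the scheme is the same for $F$ and for $F/F'$.
\end{proof}

By an embedded resolution we mean the blowing-up of an $\M$-primary ideal that
is regular and on which the total transform $\widetilde Z+\sum N_iE_i$ has
simple normal crossings. Let $E_i^\circ$ be the set of points of $E_i$ lying on
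no other component. For a positive integer $N$, let $N'$ be its largest divisor
prime to $p$. The following versions of A'Campo's formula serve only to compute
$b$ and $w$. The Main Theorem does not depend on resolution of singularities.

\begin{proposition}\label{res}
For any embedded resolution of $Z$,
\[
1+(-1)^{n-1}b(Z)=\sum N_i\,\chi(E_i^\circ),\qquad
(-1)^{n-1}w(Z)=\sum(N_i-N_i')\,\chi(E_i^\circ).
\]
\end{proposition}

\begin{proof}
Take a projective model $H$ and let $M\to\PP^n$ be the corresponding blowing-up.
Let $\gamma$ be the part of degree $n-1$ of
$c(T_M)(1+\widetilde H)^{-1}\prod(1+E_i)^{-1}$. By adjunction and the
logarithmic Gauss--Bonnet formula, $\gamma\cdot E_i=\chi(E_i^\circ)$ and
$\gamma\cdot\widetilde H=\chi(H)-1$. A smooth $H'\in|H|$ missing the origin has
normal bundle $\mathcal O(\widetilde H)|_{H'}$, so $\gamma\cdot H'=\chi(H')$.
Since $H'\sim\widetilde H+\sum N_iE_i$, the first formula follows from
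\eqref{euler}.

The same blowing-up turns the family in the previous proof into a normal
crossings model. By the tame A'Campo formula \cite[Section 2]{Ni}, the
$P$-invariant cohomology of its generic fibre has Euler characteristic
$\chi(H)-1+\sum N_i'\chi(E_i^\circ)$. By the sequence of vanishing cycles, this
number is also $\chi(H)+(-1)^{n-1}(b(Z)-w(Z))$.
\end{proof}

\section{Milnor number for hypersurfaces}

From now on we set $q=\min\{p,3\}$.

\begin{theorem}[Main Theorem]\label{main}
Let $Z$ be an isolated hypersurface singularity over $k$, of any dimension.
\begin{enumerate}
\item[(i)] One has
\[
b(Z)\leqslant\mu(Z)\leqslant b(Z)+\frac{w(Z)}{q-1}.
\]
\item[(ii)] If $w(Z)=0$, then $\mu(f)=b(Z)$ for every equation $f$, so $Z$ is
$\mu$-stable. If $w(Z)>0$, then $\mu(f)>b(Z)$ for every equation $f$.
\item[(iii)] For every $p$, the supremum of $\mu(Z)/b(Z)$ over all $Z$, of all
dimensions, is $q/(q-1)$. In particular the coefficient $1/(q-1)$ in {\rm(i)}
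cannot be lowered.
\end{enumerate}
\end{theorem}

The upper bound comes from an estimate for each individual break, valid for
every equation with finite Milnor number.

\begin{theorem}[Key Theorem]\label{key}
Suppose that $\mu(f)<\infty$ and that $f^i$ is integral over $J(f)^j$, where
$\theta=i/j\geqslant1$. Then every break $\sigma$ of $\Phi(f)$ satisfies
\[
1+\sigma\leqslant\frac{q\,\theta}{q-1}.
\]
\end{theorem}

Section \ref{skey} contains the proof of the Key Theorem, and Section \ref{sopt}
that of part (iii).

\begin{proof}[Proof of Theorem \ref{main}, {\rm(i)} and {\rm(ii)}]
For a minimal equation we may take $\theta=1$. Each of the $w(Z)$ positive
breaks is then at most $1/(q-1)$, and \eqref{del} gives (i).

Part (ii) follows from \eqref{del} and Proposition \ref{inv}, once we show that
all equations have finite Milnor number when $w(Z)=0$. Write $b=b(Z)$, let $f$
be a minimal equation, which we may assume polynomial, and let $u$ be a unit.
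Choose $m>b$. Let $u_1$ be the part of $u$ of degree less than $m$, plus a
general polynomial with terms of degrees $m$ and $m+1$.

At a point where $f\neq0$, the vanishing of $\nabla(u_1f)$ imposes $n$
independent conditions on that general polynomial. Hence $u_1f$ has finitely
many critical points with $f\neq0$. On $f=0$ the origin is an isolated critical
point, because $Z$ has an isolated singularity. So $\mu(u_1f)$ is finite, and
therefore equal to $b$. It follows that $\M^{b+1}\subset\M J(u_1f)$. The
derivatives of $uf$ and $u_1f$ agree modulo $\M^{b+1}$, so Nakayama's lemma
gives $J(uf)=J(u_1f)$.
\end{proof}

With Proposition \ref{res} we obtain a direct analogue of the theorem of
\cite{HRS} in all dimensions.

\begin{corollary}
If $Z$ has an embedded resolution in which $p\nmid N_i$ whenever
$\chi(E_i^\circ)\neq0$, then every equation of $Z$ satisfies
$\mu(f)=(-1)^n\bigl(1-\sum N_i\chi(E_i^\circ)\bigr)$.
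\end{corollary}

\section{Proof of the Key Theorem}\label{skey}

We first collect the results we use. Fix a nontrivial character $\psi$ of
$\mathbb F_p$, and let $\Lp(h)$ be the rank one sheaf defined by $\psi$ and the
covering $y^p-y=h$. Let
\[
W(f)=\mathcal F^{(0,\infty')}\Phi(f)
\]
be Laumon's local Fourier transform of $\Phi(f)$. It is a representation of the
Galois group of $K=k((1/\xi))$.

\begin{enumerate}
\item[(A)] A break $\sigma$ of multiplicity $m$ in $\Phi(f)$ becomes a break
$\sigma/(1+\sigma)$ of multiplicity $m(1+\sigma)$ in $W(f)$ \cite[2.4.3]{La}.
Thus $W(f)$ has dimension $\mu(f)$, Swan conductor $\mu(f)-b(f)$, and exactly
$b(f)-w(f)$ zero breaks.
\item[(B)] The stalk at the origin of the nearby cycles of $\Lp(\xi f)$ at
$\xi=\infty$ is $W(f)$, placed in degree $n$. If $f\oplus g$ denotes the sum in
disjoint sets of variables, then $W(f\oplus g)\simeq W(f)\otimes W(g)$
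\cite[Lemma 2.1 and proof of Theorem 1.2]{Fu}.
\item[(C)] Let $B$ be the open unit polydisc of dimension $n$, viewed as a
Berkovich space. With coefficients in $\mathbb Z_\ell[\psi]/\ell^m$, the stalk
in (B) is the cohomology of $B$ with values in $\Lp(\xi f)$
\cite[Corollary 3.5]{Be2}. By Poincar\'e duality \cite[Section 7.3]{Be1}, $W(f)$
is therefore determined by the system of Galois modules $H_c^n(B,\Lp(-\xi f))$,
$m\geqslant1$.
\end{enumerate}

Cohomology of analytic spaces is always taken over a complete algebraically
closed field, with the finite coefficients of (C). We use that the stalks of a
direct image with compact supports are the compactly supported cohomology groups
of the geometric fibres \cite[5.3.1]{Be1}, and that for an open disc $H^*_c$ is
free of rank one and lies in degree $2$. Two remarks will be needed.

\begin{enumerate}
\item[(D)] If $|h|<1$ everywhere, then $\Lp(h)$ is trivial, since
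$y=-\sum_{i\geqslant0}h^{p^i}$ is a section of the covering.
\item[(E)] On the disc $|x|<r$, the sheaf $\Lp(\alpha x)$ has $H_c^*=0$ if
$|\alpha|r>1$. Indeed, the covering is the disc $|y|^p<|\alpha|r$, so all its
cohomology comes from the base.
\end{enumerate}

Let $f$ be a polynomial satisfying the hypotheses of Theorem \ref{key}. Vectors
carry the maximum norm. The equation of integral dependence gives
\begin{equation}\label{loj}
|f|^\theta\leqslant|\nabla f|\quad\text{on }B.
\end{equation}
Let $L=k((1/z))$. If $\xi_1\in L$ has a pole of order prime to $p$, we denote by
$W(f,\xi_1)$ the restriction of $W(f)$ to the Galois group of $L$ through the
embedding $K\to L$, $\xi\mapsto\xi_1$.

\begin{proposition}\label{phase}
Suppose that $|\xi_1|=|\xi_2|=r^{-q}$ with $r<1$, and that
$|\xi_1-\xi_2|<r^{-(q-1)/\theta}$. Then $W(f,\xi_1)\simeq W(f,\xi_2)$.
\end{proposition}

\begin{proof}
Put $\varepsilon=r^{(q-1)/\theta}$, so that $\varepsilon\geqslant r^2$, and let
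\[
A=\{x\in B;\ |f(x)|\leqslant\varepsilon,\ |\nabla f(x)|\leqslant r\},\qquad
U=B\setminus A,\qquad D=\{h\in B;\ |h|<r\}.
\]
By Taylor's formula, the closed analytic domain $A$ is stable under translation
by $D$. Hence so is $U$. Let $\mathcal L=\Lp(-\xi_1f)$.\smallskip

\noindent{\bf Claim:} \emph{For every geometric point $x$ of $U$ we have
$H_c^*(x+D,\mathcal L)=0$.}\smallskip

After a linear isometry in $h$, we may write
\[
f(x+h)=f(x)+\sum_i(\alpha_ih_i+\gamma_ih_i^2)+R(h),\qquad
|R|<r^q,\quad|\nabla R|<r^{q-1}\ \text{ on }D.
\]
For $q=2$ we simply take $\gamma_i=0$. For $q=3$ we diagonalize the quadratic
part over the valuation ring, in which $2$ is a unit.

Suppose that each $i$ satisfies $|\alpha_i|\leqslant r^{q-1}$ or
$|\alpha_i|<|\gamma_i|r$. Put $h_i=0$ in the first case and
$h_i=-\alpha_i/2\gamma_i$ otherwise. Then $h\in D$ and
$|\nabla f(x+h)|\leqslant r^{q-1}$. By \eqref{loj} we get $x+h\in A$, which is
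impossible.

So some $i$ satisfies $|\alpha_i|>r^{q-1}$ and $|\alpha_i|\geqslant|\gamma_i|r$.
By the second inequality, $h_i^*=h_i+\gamma_ih_i^2/\alpha_i$ is another
coordinate on the disc $|h_i|<r$. By (D) we may discard $R$. Then $\mathcal L$
is the tensor product of $\Lp(-\xi_1\alpha_ih_i^*)$ with a sheaf coming from the
other variables. As $|\xi_1\alpha_i|r>1$, the Claim follows from (E) by
projecting onto those variables.\smallskip

Now pull $\mathcal L$ back by the addition map $U\times D\to U$. By the Claim,
its direct image with compact supports under the first projection is zero, so it
has $H_c^*=0$. On the other hand, the automorphism $(x,h)\mapsto(x+h,h)$ shows
that this cohomology is $H_c^*(U,\mathcal L)$, shifted by $2n$. Hence
$H_c^*(U,\mathcal L)=0$, and restriction is an isomorphism
\[
H_c^*(B,\Lp(-\xi_1f))\simeq H_c^*(A,\Lp(-\xi_1f)).
\]
The same holds for $\xi_2$. On $A$ we have $|(\xi_1-\xi_2)f|<1$, so by (D) the
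two sheaves are isomorphic there, over $L$. All these isomorphisms are Galois
equivariant and compatible with change of coefficients. We conclude by (C).
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
By (A), we must show that the breaks of $W(f)$ are at most
$\rho_0=1-(q-1)/(q\theta)$. Suppose that $\rho>\rho_0$ is a break. Choose
positive integers $a,e$ prime to $p$ with $\rho_0<a/e<\rho$. For $\lambda\in k$,
consider the automorphism
\[
\varphi_\lambda\colon z\longmapsto z(1+\lambda z^{-a})^{1/a}
\]
of $L$. For $\xi_1=z^e$ and $\xi_2=\varphi_\lambda(\xi_1)$ we have
$|\xi_1-\xi_2|\leqslant|\xi_1|^{1-a/e}<|\xi_1|^{1-\rho_0}$, which is the
hypothesis of Proposition \ref{phase}. So the isomorphism class of $W(f,z^e)$ is
fixed by every $\varphi_\lambda$.

Let $V$ be the representation induced from $W(f,z^e)$ to $k((1/v))$, where
$v=z^a$. It has the break $e\rho/a>1$ \cite[1.13]{Ka}. Since
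$\varphi_\lambda(v)=v+\lambda$, its class is fixed by all translations.

The transform $V^*=\mathcal F^{(\infty,\infty')}V$ is nonzero, because $V$ has a
break greater than $1$ \cite[2.4.3]{La}. This transform turns translation by
$\lambda$ into tensor product with $\Lp(\pm\lambda v^*)$, where $v^*$ is the
dual variable. Hence each of the infinitely many distinct characters
$\Lp(\lambda v^*)$ occurs in the finite dimensional representation
$\operatorname{End}(V^*)$. This is a contradiction.
\end{proof}

\section{Proof of optimality}\label{sopt}

For the branches of Example \ref{ex} one has $b=w=c$, by formula \eqref{bw}
below. This proves Theorem \ref{main}(iii) for $p=2,3$. In this section we
assume $p\geqslant5$.

Say that $g$ is \emph{totally wild} if $w(g)=b(g)$. Let $\Sigma$ be the supremum
of $\mu(g)/b(g)-1$ over all totally wild minimal equations, in any number of
variables. We know that $\Sigma\leqslant1/2$, and it suffices to prove equality.
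This will follow from three lemmas. Note that $f\oplus g$ is minimal when $f$
and $g$ are.

\begin{lemma}\label{amp}
If $f$ is any minimal equation, every break of $\Phi(f)$ is at most $\Sigma$.
\end{lemma}

\begin{proof}
Let $V_1,V_2$ be representations of the Galois group $I$ of $K$, with single
breaks $\rho_1,\rho_2$. Let $V_2^\lambda$ be the pull-back of $V_2$ by
$\xi\mapsto\lambda\xi$. We claim that $V_1\otimes V_2^\lambda$ has the single
break $\max\{\rho_1,\rho_2\}$ for all but finitely many $\lambda\in k^*$.

This is clear unless $\rho_1=\rho_2=\rho>0$. In that case, the quotient
$I^\rho/I^{\rho+}$ of ramification groups is abelian, and its character group
embeds canonically in the $k$-line spanned by $\xi^\rho\,d\xi/\xi$
\cite[Theorem 1.24, Corollary 1.25]{Sa}. A lift of $\xi\mapsto\lambda\xi$
multiplies this line by a determination of $\lambda^\rho$. So only finitely many
$\lambda$ can carry a character occurring in $V_2$ to the inverse of one
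occurring in $V_1$. This proves the claim.

Let $\sigma>0$ be a break of $\Phi(f)$, put $\rho=\sigma/(1+\sigma)$, and let
$\delta<1$ be the proportion of the breaks of $W(f)$ that are smaller than
$\rho$. Start from the totally wild minimal equation $g_0=Y^2+X^p+X^{p+1}$, and
put $g_{m+1}=g_m\oplus\lambda_mf$ with $\lambda_m$ general. By (B),
$W(g_{m+1})=W(g_m)\otimes W(f)^{\lambda_m}$. By the claim, $g_m$ is totally
wild, and the proportion of the breaks of $W(g_m)$ smaller than $\rho$ is at
most $\delta^m$. By (A), the mean break of $W(g_m)$ is $1-b(g_m)/\mu(g_m)$.
Hence $\liminf\mu(g_m)/b(g_m)\geqslant1/(1-\rho)=1+\sigma$.
\end{proof}

\begin{lemma}\label{cubic}
Let $g$ be a minimal equation. There is a cubic form $G(s,x_1,\dots,x_N)$ with
the following properties. The hypersurface $Q=\{G=0\}\subset\PP^N$ is singular
only at $o=(1:0:\dots:0)$, its section by $s=0$ is smooth, and $G(1,y)$ is a
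minimal equation with the same $\mu$, $b$ and $w$ as $g$.
\end{lemma}

\begin{proof}
By (A) and (B), adding a nondegenerate quadratic form in new variables changes
none of $\mu,b,w$. Assume that $g$ is a polynomial. We first lower its degree by
a standard device (cf.\ \cite{St}). If $g$ has a term $m_1m_2$ with $\deg m_1=2$
and $\deg m_2\geqslant2$, replace $g$ by $g-(U-m_1)(V-m_2)$, with $U,V$ new
variables. Up to coordinates this is $g-UV$, and $m_1m_2$ has been replaced by
terms of lower degree. So we may assume that $g(y_1,\dots,y_n)$ has degree at
most $3$.

Take $m$ large, put $y_{i0}=y_i$, and introduce variables $y_{ij},z_{ij}$ for
$1\leqslant j\leqslant m$. Define
\[
G=s^3g(y_1/s,\dots,y_n/s)+\sum_{i,j}z_{ij}(sy_{ij}-y_{i,j-1}^2)+\sum_vv^2L_v,
\]
where $v$ runs over the variables $z_{ij}$ and $y_{im}$, and the $L_v$ are
general linear forms in all the variables. At a point where some $v\neq0$, a
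singularity of $Q$ imposes $N+1$ independent conditions on $L_v$. So all $v$
vanish at a singular point. There the derivatives with respect to $z_{ij}$ give
$sy_{ij}=y_{i,j-1}^2$. Descending from $y_{im}=0$, we see that the point is $o$.

Near $o$ put $s=1$ and use the coordinates $y_i$, $z_{ij}$ and
$z^*_{ij}=y_{ij}-y_{i,j-1}^2$. The Hessian of $G$ with respect to $(z,z^*)$ is
invertible at $o$ when all $L_v=0$, hence also for general $L_v$. On $z=z^*=0$,
both $G-g$ and the derivatives of $G$ with respect to $z,z^*$ have order at
least $2^m$ in $y$. By the splitting lemma and finite determinacy, $G$ is
locally, up to coordinates, the sum of $g$ and a nondegenerate quadratic form.

Finally, replace $s$ by a general linear form. The section $s=0$ becomes smooth.
The local equation is multiplied by $(1+l)^{-3}$ with $l$ a general linear form,
so it is minimal by \eqref{red}.
\end{proof}

\begin{lemma}\label{yom}
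Let $G$ be as in Lemma \ref{cubic} and suppose that $g=G(1,y)$ is totally wild.
Then $f=G+s^p+s^{p+1}$ is a minimal equation, and
\[
\mu(f)=2^{N+1}+(p-2)\mu(g),\qquad b(f)=2^{N+1}+(p-3)b(g),\qquad w(f)=p\,b(g).
\]
\end{lemma}

We finish the proof of the Main Theorem before proving this lemma.

\begin{proof}[Proof of Theorem \ref{main}{\rm(iii)}]
Let $g$ be a totally wild minimal equation, and construct $f$ by Lemmas
\ref{cubic} and \ref{yom}. By Lemma \ref{amp}, the mean of the positive breaks
of $\Phi(f)$ is at most $\Sigma$. That is,
\[
\Sigma\geqslant\frac{\mu(f)-b(f)}{w(f)}
=\frac1p+\frac{p-2}p\Bigl(\frac{\mu(g)}{b(g)}-1\Bigr).
\]
Taking the supremum over $g$ gives $p\Sigma\geqslant1+(p-2)\Sigma$. Since
$\Sigma$ is finite, $\Sigma\geqslant1/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{yom}]
{\bf Step 1: the Milnor number.} The quadrics $f_{x_i}=G_{x_i}$ have no common
zero on $s=0$ in $\PP^N$. So in affine space they cut out $2^N$ lines, counted
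with multiplicity, and the $s$-axis has multiplicity $\mu(g)$. The function
$f_s=G_s+s^p$ has order $p$ on the axis. It has order $2$ on the other lines,
because $Q$ is singular only at $o$. Hence $\mu(f)=2(2^N-\mu(g))+p\mu(g)$.
\smallskip

\noindent{\bf Step 2: minimality.} By the valuative criterion, we must check
that $|f|\leqslant|\nabla f|$ on every nonconstant arc through the origin. If
$|x|\geqslant|s|$, the tangent direction is not $o$, so
$|\nabla f|=|x|^2\geqslant|f|$. If $|x|<|s|$, put $y=x/s$. Then
\[
|G_x|=|s|^2|\nabla g(y)|\geqslant|s|^2|g(y)|,\qquad
G_s=s^2\Bigl(3g-\sum y_ig_{y_i}\Bigr).
\]
So $|G|$ and $|G_s|$ are at most $|G_x|$, and
$|\nabla f|=\max\{|G_x|,|s|^p\}\geqslant|f|$.\smallskip

\noindent{\bf Step 3: the number $b(f)$.} Take a projective model
$H=\{F=0\}$ of $f$ and blow up the origin. The strict transform $\widetilde H$
is very ample, meets the exceptional divisor $E=\PP^N$ in $Q$, and is singular
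only at $o$. Near $o$ we have $F=s^3(g(y)+us^{p-3})$ with $u$ a unit. After
rescaling $s$, the function $F$ is a unit times $s^3h$, where
\[
h=g(y)+s^{p-3}.
\]
If $p\nmid j$, then $\Phi(s^j)$ is tame of dimension $j-1$. So (A) and (B) give
$b(h)=(p-4)b(g)$. They also give $b=2^{N+1}$ and $w=0$ for the Fermat cubic in
$N+1$ variables.

We have $\chi(\widetilde H)-\chi(H)=\chi(Q)-1$. Applying \eqref{euler} to
$\widetilde H$, $H$ and $Q$, we find that $b(f)-b(h)-b(g)$ depends only on $N$
and $\deg H$. The same computation for the Fermat cubic, where $\widetilde H$
and $Q$ are smooth, shows that this constant is $2^{N+1}$.\smallskip

\noindent{\bf Step 4: the number $w(f)$.} Let $\Psi$ be the complex of tame
nearby cycles of $F$ on the blowing-up. By proper base change,
$\chi(E,\Psi)=1+(-1)^N(b(f)-w(f))$. As $P$ is a pro-$p$ group, we may compute
with coefficients in $\mathbb F_\ell$.

Away from $o$ the divisor of $F$ has normal crossings, and $\Psi$ is described
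in \cite[Expos\'e I, 3.3]{SGA}. On $E\setminus Q$ it is the direct image of the
constant sheaf by a cyclic \'etale covering of degree $3$. On $Q\setminus\{o\}$
its cohomology sheaves are constant of rank one in degrees $0$ and $1$, and zero
otherwise. These strata contribute $3\chi(E\setminus Q)$ and $0$.

We show that $o$ contributes $0$. For $m$ prime to $p$, adjoin $s_m=s^{1/m}$ to
the strict localization at $o$. Both $h=g(y)+s_m^{m(p-3)}$ and its restriction
$g$ to $s_m=0$ are totally wild, by (A) and (B). So their tame Milnor fibres are
acyclic, and the second is a smooth divisor in the first. By the Gysin sequence,
the cohomology of its complement is spanned by $1$ and the Kummer class of
$s_m$. This class dies when $m$ is replaced by $\ell m$.

In the limit, the scheme obtained by inverting $sh$ and adjoining all roots of
$s$ and $h$ of order prime to $p$ is therefore acyclic. It is a Galois covering
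of the tame Milnor fibre of $s^3h$, with group $\prod_{l\neq p}\mathbb Z_l$. So
$\Psi_o$ has the cohomology of this group, which has dimension one in degrees
$0$ and $1$ and vanishes otherwise. We conclude that
\[
1+(-1)^N(b(f)-w(f))=3\chi(\PP^N\setminus Q).
\]
The same identity holds for the Fermat cubic. Subtracting it and applying
\eqref{euler} to $Q$, we get $b(f)-w(f)=2^{N+1}-3b(g)$. Together with Step 3,
this gives $w(f)=p\,b(g)$.
\end{proof}

\section{The largest Milnor number of a plane branch}

Let $C$ be a singular plane branch whose semigroup $S$ has minimal generators
$v_0<\dots<v_g$. Put $e_i=\gcd(v_0,\dots,v_i)$ and $n_i=e_{i-1}/e_i$. Then
$v_{i+1}>n_iv_i$, and the conductor is $c=\sum_{i=1}^g(n_i-1)v_i-v_0+1$. We
refer to \cite{Ca,GP3} for branches in arbitrary characteristic.

In the minimal embedded resolution, $\chi(E^\circ)=1$ for $g+1$ curves, of
multiplicities $v_0,\dots,v_g$, and $\chi(E^\circ)=-1$ for $g$ curves, of
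multiplicities $n_iv_i$. For the others $\chi(E^\circ)=0$. Proposition \ref{res}
gives
\begin{equation}\label{bw}
b(C)=c,\qquad w(C)=c-\Bigl(\sum_{i=1}^g(n_i'-1)v_i'-v_0'+1\Bigr).
\end{equation}
So $w(C)=0$ for tame $S$, and Theorem \ref{main} contains the main theorem of
\cite{HRS}. When $p\nmid v_0$, the best bound for each semigroup is the
following.

\begin{theorem}\label{branch}
If $p\nmid v_0$, the maximum of $\mu(C)$ over all plane branches with semigroup
$S$ is
\[
c+\sum_{i\,:\ p\mid v_i}(n_i-1)\,n_1\cdots n_{i-1}.
\]
\end{theorem}

\begin{proof}
Put $\beta_1=v_1$ and $\beta_{i+1}=\beta_i+v_{i+1}-n_iv_i$. Since $p\nmid v_0$,
the branches with semigroup $S$ are, in suitable coordinates, those with a
Puiseux parametrization
\[
X=t^{v_0},\qquad Y=y(t)=\sum_{i=1}^gt^{\beta_i}u_i,\qquad
u_i\in k[[t^{e_i}]]^*.
\]
Take $f=\prod_{\zeta^{v_0}=1}(Y-y(\zeta t))$, and define
\[
y_i=\sum_{l<i}t^{\beta_l}u_l,\qquad
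F_i(t,z)=t^{-e_{i-1}v_i}f(t^{v_0},y_i+t^{\beta_i}z).
\]
Consider the factor $y_i+t^{\beta_i}z-y(\zeta t)$. If $\zeta^{e_{i-1}}=1$, its
initial term is $t^{\beta_i}(z-\zeta^{\beta_i}u_i(0))$. If
$\zeta^{e_{l-1}}=1\neq\zeta^{e_l}$ with $l<i$, its initial term is a nonzero
constant times $t^{\beta_l}$. These orders add up to $e_{i-1}v_i$. Hence
$F_i\in k[[t]][z]$, and $F_i(0,z)$ is a nonzero multiple of
$(z^{n_i}-u_i(0)^{n_i})^{e_i}$.\smallskip

\noindent{\bf The bound.} By \eqref{red}, $\mu(C)$ is the intersection number of
$f_X+a_1f$ and $f_Y+a_2f$, for general $a_1,a_2$. Thus
\begin{equation}\label{sum}
\mu(C)=\frac1{v_0}\sum_\eta\min\{\ord_tf(t^{v_0},\eta),\ \ord_tf_X(t^{v_0},\eta)\},
\end{equation}
where $\eta$ runs over the $v_0-1$ roots of positive order of $f_Y+a_2f$ in an
algebraic closure of $k((t))$, counted with multiplicity.

For $Y=y_i+t^{\beta_i}z$ this equation becomes
$\partial_zF_i+a_2t^{\beta_i}F_i=0$, which has exactly $n_i-1$ roots $z$ of
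positive order. The series $y_i$ has $v_0/e_{i-1}=n_1\cdots n_{i-1}$ conjugates,
whose differences have order less than $\beta_i$. We obtain
$m_i=(n_i-1)v_0/e_{i-1}$ roots $\eta$ at which $\ord_tf=e_{i-1}v_i$. The numbers
$e_{i-1}v_i$ are distinct and $\sum m_i=v_0-1$, so these are all the roots. At
such a root the chain rule gives
\begin{equation}\label{chain}
v_0\frac{Xf_X}f=e_{i-1}v_i+\frac{t\,\partial_tF_i}{F_i}
-\frac{f_Y}f\Bigl(t\frac{dy_i}{dt}+\beta_it^{\beta_i}z\Bigr).
\end{equation}
The second term has positive order. As $f_Y/f=-a_2$, the last one has order at
least $\beta_1>v_0$. If $p\nmid v_i$, it follows that $\ord_tf_X=\ord_tf-v_0$.
So \eqref{sum} yields
\[
\mu(C)\leqslant\sum_{i=1}^g(n_i-1)v_i-\sum_{i\geqslant1,\ p\nmid v_i}m_i
=c+\sum_{p\mid v_i}m_i.
\]

\noindent{\bf A branch attaining it.} We will choose the $u_i$, with $u_i(0)=1$,
so that
\begin{equation}\label{flat}
F_i(t,z)\equiv F_i(0,0)\pmod{z^{n_i}}\qquad\text{for all }i.
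\end{equation}
Then $\partial_zF_i$ is $z^{n_i-1}$ times a unit of $k[[t,z]]$, so the roots
above satisfy $(n_i-1)\ord_tz=\beta_i$. Since $z^{n_i}$ divides
$t\,\partial_tF_i$, the second term of \eqref{chain} has order greater than
$v_0$. For $p\mid v_i$ we get $\ord_tf_X>\ord_tf$, so the bound is attained.

The series $F_i$ is invariant under
$(t,z)\mapsto(\zeta t,\zeta^{-\beta_i}z)$ for $\zeta^{e_{i-1}}=1$. So it
contains only monomials $t^mz^j$ with $m\equiv j\beta_i\bmod e_{i-1}$. For each
positive multiple $m$ of $e_i$ there is exactly one such $j<n_i$. Let
$\phi_{m,i}$ be the corresponding coefficient. Condition \eqref{flat} says that
all $\phi_{m,i}$ vanish.

Add $\lambda t^m$ to $u_i$, and examine the factors listed at the beginning of
the proof. For $l<i$, the series $F_l$ is unchanged modulo $t^{m+1}$. For $l>i$,
it is unchanged modulo $t^m$, because its factors with $\zeta^{e_i}=1$ do not
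move and the others have order at most $\beta_i$. Modulo $t^{m+1}$, the series
$F_i$ increases by
\[
-\lambda t^mF_i(0,z)\sum_{\zeta^{e_{i-1}}=1}
\frac{\zeta^{\beta_i+m}}{z-\zeta^{\beta_i}}
=\lambda t^mF_i(0,z)\,\frac{e_{i-1}z^j}{1-z^{n_i}}.
\]
Thus $\phi_{m,i}$ increases by $\lambda e_{i-1}F_i(0,0)$. A suitable $\lambda$
makes it vanish, without affecting the coefficients that precede it in the
lexicographic order of the pairs $(m,i)$. Running through the pairs in this
order, we obtain \eqref{flat} in the limit.
\end{proof}

As a by-product, each conclusion of the theorem of \cite{HRS} characterizes tame
semigroups. The implication (b)$\Rightarrow$(a) is the converse conjectured in
\cite{GP1,HRS}.

\begin{corollary}
For the semigroup $S$ of a singular plane branch, the following are equivalent:
{\rm(a)} $S$ is tame; {\rm(b)} $\mu(f)=c$ for some $f$ with semigroup $S$;
{\rm(c)} every plane branch with semigroup $S$ is $\mu$-stable.
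\end{corollary}

\begin{proof}
We know that (a) implies (b) and (c). For $S$ not tame, it suffices to show that
$w>0$ and to find $f$ with semigroup $S$ and $\mu(f)=\infty$.

If $p\nmid v_0$, then \eqref{bw} gives $w=\sum(n_i-1)(v_i-v_i')>0$. Take $f$
satisfying \eqref{flat}, and $i$ with $p\mid v_i$. Then $f_Y$ vanishes on the
arc $z=0$, and so does $f_X$, by the identity \eqref{chain}.

If $p\mid v_0$, then $p$ divides some $n_i$, and \eqref{bw} gives $w>v_i-v_0>0$.
Write $n_iv_i=\sum_{l<i}a_{il}v_l$, with $0\leqslant a_{il}<n_l$ for $l>0$. Put
$f_1=Y$ and $f_{i+1}=f_i^{n_i}-X^{a_{i0}}\prod_{0<l<i}f_l^{a_{il}}$. It is
classical that $f=f_{g+1}$ is a branch with semigroup $S$ (see \cite{GP3}).
Since $\sum_{0<l<i}(n_l-1)v_l<v_i$, we have $a_{i0}\geqslant2$. So
$f\equiv Y^{v_0}\bmod X^2$, and $X$ divides both $f_X$ and $f_Y$.
\end{proof}

We close by comparing our formulas with computations from \cite{HRS}.

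\begin{example}
For $S=\langle4,6,25\rangle$ and $p=5$ one has $c=28$, and Theorem \ref{branch}
gives the maximum $30$. The values of $\mu(C)$ found in \cite{HRS} for this
semigroup are $29$ and $30$.

For the curve with two branches at the end of \cite{HRS}, the curves with
$\chi(E^\circ)=1$ have multiplicities $8,12,39,39$, and those with
$\chi(E^\circ)=-1$ have multiplicities $24,28,78,78$. Hence $b=111$, and
$w=0,24,72$ for $p=5,7,13$ respectively. This explains why Milnor's formula was
observed there for $p=5$ and not for $p=7,13$.
\end{example}

Two finer questions are not settled here. One is the exact maximum of $\mu(C)$
for each semigroup with $p\mid v_0$, where we have only the bound of Theorem
\ref{main}. The other is the best constant in a fixed dimension when
$p\geqslant5$, since the examples of Section \ref{sopt} use unboundedly many
variables.

\end{document}
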